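# Intermediate State and Critical Voltage in Ferromagnet/Superconductor/Ferromagnet Double Tunnel Junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how spin injection destroys superconductivity in a high-resistance ferromagnet/superconductor/ferromagnet junction whose central film is diffusive and wide. Below $0.56\,T_c$, the uniform state on which the accepted critical voltage rests is unstable. The film supports instead an intermediate state of normal and fully gapped domains, with the spin accumulation locked at the Chandrasekhar-Clogston value. We obtain the normal fraction and the current in closed form, independently of the domain pattern, and show that narrow stripes are linearly stable. At low temperature and for spin polarization $P<1/\sqrt2$, superconductivity survives up to $eV_c=\sqrt2\,\Delta_0/P$ rather than $\Delta_0/P$. The conductance drops there by the factor $\sqrt{1-2P^2}$, which measures $P$ without knowledge of the gap $\Delta_0$.

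---

Electrons tunneling out of a ferromagnet (FM) carry spin [1], and this spin can accumulate in a normal metal or a superconductor (SC) [2]. Takahashi, Imamura, and Maekawa (TIM) [3] showed that in a FM/SC/FM junction with antiparallel magnetizations the accumulation breaks pairs. In their theory the gap closes uniformly at a voltage $V_0$, with $eV_0=\Delta_0/P$ at $T=0$. They also anticipated an inhomogeneous state in a narrow range below $eV=2\Delta_0$, but did not analyze it. The uniform theory was later extended to unequal barriers [4] and to elastic transport [5].

For a clean film, Jin, Su, and Zheng found a Fulde-Ferrell state extending to $eV=1.51\Delta_0/P$ [6], but strong impurity scattering removes that state [7]. For diffusive superconductors coupled to spin or voltage reservoirs, Keldysh-Usadel calculations give bistable regions and leave open which state is realized [8]. Modulated states have also been found between unpolarized electrodes [9]. To our knowledge, the lateral stability of the diffusive FM/SC/FM junction has not been established.

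In this Letter we show that, below the tricritical temperature $T^*\approx0.56\,T_c$, the voltage $V_0$ is only the supercooling limit of the normal state. The uniform superconducting solution that ends there is unstable. A stable mixture of normal and superconducting domains exists up to

$$
eV_c=2\mu_c(T)/P , \tag{1}
$$

where $\mu_c$ is the Chandrasekhar-Clogston energy. As $T\to0$, $V_c/V_0\to\sqrt2$. In this state the bias changes the superconducting area and leaves the gap fixed. We draw on three known ideas: diffusive instabilities of nonequilibrium superconductors [10], phase separation at fixed spin imbalance [11], and the arrest of coarsening by sources and sinks [12].

Our model is that of TIM with lateral spin diffusion added. A film of area $A$, thinner than the coherence length $\xi$, lies between identical FMs with $0<P<1$. Each barrier has normal conductance $G$. The dwell time is $\tau_t=e^2\mathcal D_NAd/G$, where $d$ is the film thickness and $\mathcal D_N$ the density of states per spin. Energy relaxation is fast, $\tau_E\ll\tau_t$, and spin relaxation is neglected for now. Quasiparticles of the two spins then have Fermi distributions $f(E\mp\mu)$ at the bath temperature, with a local spin accumulation $\mu(\mathbf r,t)$.

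Let $D$ be the diffusion constant, $\ell=\sqrt{D\tau_t}$, and $\ell_0=\max(\xi,\sqrt{D\tau_E})$. We take both $\ell$ and the lateral size $L$ to be much larger than $\ell_0$. Our results are the leading terms for large $\tau_t$ at fixed $V$ and $T>0$, and low-temperature limits are taken afterwards. We set $k_B=1$ and $v=eV/2>0$.

Tunneling and spin density are governed by one function,

$$
\mathcal N(u,\Delta)=\int_0^\infty d\epsilon\,[f(E-u)-f(E+u)],\qquad E=\sqrt{\epsilon^2+\Delta^2}. \tag{2}
$$

The normalized spin density is $\mathcal S=\mathcal N(\mu,\Delta)$, and $\mathcal N(u,0)=u$. The currents of spin $\uparrow,\downarrow$ through the two barriers are the area averages of $(G_{1\uparrow,\downarrow}/e)[\mathcal N(v,\Delta)\mp\mathcal S]$ and $(G_{2\uparrow,\downarrow}/e)[\mathcal N(v,\Delta)\pm\mathcal S]$ [3]. In the ferromagnetic (F) alignment no spin accumulates.

In the antiferromagnetic (A) alignment, $G_{1\uparrow,\downarrow}=G_{2\downarrow,\uparrow}=G(1\pm P)/2$. Charge then enters and leaves at equal rates at every point, so no lateral charge current arises. The total current and the spin balance are

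$$
I_A=(G/e)\,\langle\mathcal N(v,\Delta)-P\mathcal S\rangle , \tag{3}
$$

$$
\tau_t\,\partial_t\mathcal S=\ell^2\,\nabla\!\cdot(\sigma\nabla\mu)+g,\qquad g=P\mathcal N(v,\Delta)-\mathcal S . \tag{4}
$$

Here $\langle\cdot\rangle$ is the area average, and no spin flows through the film edges. The spectral spin conductivity of a diffusive SC has its normal value above the gap and vanishes below it [13]. Integration over energy gives $\sigma=f(\Delta-\mu)+f(\Delta+\mu)>0$.

The gap equation is $\omega_\Delta=0$, where subscripts $\Delta$ and $\mu$ denote derivatives and

$$
\omega=\frac{\Delta^2}{2}\Big(\ln\frac{\Delta}{\Delta_0}-\frac12\Big)-T\sum_\pm\int_0^\infty d\epsilon\,\ln\big(1+e^{-(E\pm\mu)/T}\big) \tag{5}
$$

is the grand potential density divided by $2\mathcal D_N$. Note that $\omega_\mu=-\mathcal S$.

Equation (5) also describes a SC in a Zeeman field $\mu$, whose phase diagram is known [14]. For $T<T^*$ there are three fields $\mu_-<\mu_c<\mu_+$, which tend to $\Delta_0/2$, $\Delta_0/\sqrt2$, and $\Delta_0$ as $T\to0$. The normal state is locally stable for $\mu>\mu_-$. The BCS branch, with $\omega_{\Delta\Delta}>0$, exists for $\mu<\mu_+$. The Sarma branch, with $\omega_{\Delta\Delta}<0$, joins its end point to $\Delta=0$ at $\mu_-$. The BCS and normal states have equal $\omega$ at $\mu_c$, where we call the BCS gap $\Delta_c$.

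We also take from equilibrium theory that no modulated phase intervenes in the diffusive limit [7]. A wall between the two phases at $\mu_c$ thus has a positive energy $\Sigma$ [15].

We first show that every uniform solution on the Sarma branch is unstable. Uniform solutions obey $g=0$. The one found by TIM reaches $\Delta=0$ along this branch, at $eV_0=2\mu_-/P$. Differentiating the gap equation gives $d\Delta/d\mu=\mathcal S_\Delta/\omega_{\Delta\Delta}$. The susceptibility along the branch, and the curvature of the free energy $F=\omega+\mu\mathcal S$ at fixed $\mathcal S$, are therefore

$$
\chi\equiv\frac{d\mathcal S}{d\mu}=\mathcal S_\mu+\frac{\mathcal S_\Delta^2}{\omega_{\Delta\Delta}},\qquad
F_{\Delta\Delta}=\omega_{\Delta\Delta}+\frac{\mathcal S_\Delta^2}{\mathcal S_\mu}=\frac{\chi\,\omega_{\Delta\Delta}}{\mathcal S_\mu}. \tag{6}
$$

Stability of the gap at fixed spin density requires $F_{\Delta\Delta}>0$. Since $\mathcal S_\mu>0$ and $\omega_{\Delta\Delta}<0$, this forces $\chi<0$. A perturbation $\propto e^{\lambda t+i\mathbf q\cdot\mathbf r}$ of Eq. (4) then has

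$$
\lambda\tau_t=\frac{\ell^2\sigma q^2-dg/d\mu}{|\chi|}, \tag{7}
$$

which is positive for all $q$ above a threshold of order $1/\ell$. Because $\ell,L\gg\ell_0$, the film has such modes with $q\ell_0\ll1$, where Eq. (4) is valid. This proves the instability.

At $T=0$, for example, the Sarma branch has $\Delta^2=\Delta_0(2\mu-\Delta_0)$ and $\mathcal S=\Delta_0-\mu$, so that $\lambda\tau_t=\ell^2q^2-1+P\Delta_0/\sqrt{v^2-\Delta^2}$. The BCS branch has $\mathcal S=0$ and cannot satisfy $g=0$ for $v>\Delta_0$. The normal state has $\mu=Pv$ and is unstable below $V_0$. Hence for $P<1/2$ there is *no stable uniform state* anywhere in the range $2\Delta_0<eV<\Delta_0/P$.

To construct the inhomogeneous state we need the inequality

$$
\mathcal N(Pu,\Delta)<P\,\mathcal N(u,\Delta)<Pu\qquad(u,\Delta,T>0). \tag{8}
$$

To prove it, write the bracket in Eq. (2) as $\sinh(u/T)/[\cosh(E/T)+\cosh(u/T)]$ and integrate by parts. Dividing by the same expression at $\Delta=0$ gives

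$$
\frac{\mathcal N(u,\Delta)}{u}=\frac{\int_0^\infty h\,W_u\,dE}{\int_0^\infty W_u\,dE},\qquad
W_u=\frac{E\sinh(E/T)}{[\cosh(E/T)+\cosh(u/T)]^2}, \tag{9}
$$

with $h=\mathrm{Re}\sqrt{1-\Delta^2/E^2}<1$. For $u'>u$ the ratio $W_{u'}/W_u$ increases strictly with $E$. The function $h$ is nondecreasing and not constant, so the two have positive covariance under the weight $W_u$. Thus $\mathcal N/u$ increases strictly with $u$ and stays below 1, which is Eq. (8).

Consider now superconducting (S) and normal (N) domains of any shape, with widths and radii of curvature of order $w$, where $\ell_0\ll w\ll\ell$. The upper bound is automatic if $L\ll\ell$. By Eq. (4), $\mu$ varies across a domain by a relative amount of order $(w/\ell)^2$. To this accuracy we may evaluate $g$ and $\sigma$ at $\mu_c$ and drop $\partial_t\mathcal S$ inside the domains. With $\mathcal N_c=\mathcal N(v,\Delta_c)$ and $\mathcal S_c=\mathcal N(\mu_c,\Delta_c)$, the sources in the two phases are

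$$
g_S=P\mathcal N_c-\mathcal S_c,\qquad g_N=Pv-\mu_c . \tag{10}
$$

The spin density jumps at a wall by $\delta\mathcal S=\mu_c-\mathcal S_c$, which is positive by Eq. (8).

Let $n$ be the normal coordinate pointing from N into S, $c$ the wall speed along $n$, and $\kappa$ the curvature, positive for a convex N domain. We obtain a problem of Mullins-Sekerka type [16]:

$$
K_i\nabla^2\mu_i=-g_i\quad\text{in phase } i=S,N, \tag{11a}
$$

$$
\mu=\mu_c+\beta\kappa\quad\text{on the walls}, \tag{11b}
$$

$$
\tau_t\,\delta\mathcal S\;c=K_S\,\partial_n\mu_S-K_N\,\partial_n\mu_N\quad\text{on the walls}. \tag{11c}
$$

Here $K_N=\ell^2$, $K_S=\ell^2\sigma(\mu_c,\Delta_c)$, and $\beta=\Sigma/\delta\mathcal S\sim\Delta_0\xi$. Equation (11b) is the pressure balance $\omega_S-\omega_N=\Sigma\kappa$, expanded about $\mu_c$. Equation (11c) is spin conservation at a moving wall. The spin resistance and friction of the wall itself give relative corrections of order $\ell_0/w$.

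We integrate Eq. (11c) along all walls and apply the divergence theorem to Eq. (11a) in each phase. The geometry and the coefficients $K_i$ and $\beta$ drop out, leaving a closed equation for the normal area fraction $x$:

$$
\tau_t\,\delta\mathcal S\;\frac{dx}{dt}=(1-x)\,g_S+x\,g_N . \tag{12}
$$

Both sources increase with $V$. The source $g_N$ vanishes at the voltage $V_c$ of Eq. (1), and $g_S$ vanishes at a voltage that we call $V_1$. Equation (8) with $u=\mu_c/P$ gives $g_S>0$ at $V_c$. Therefore $V_1<V_c$ for every $P<1$ and every $0<T<T^*$.

Below $V_1$ both sources are negative, and the normal domains disappear in finite time. Above $V_c$ both are positive, and the superconducting domains disappear in finite time. Between the two voltages $g_S>0>g_N$, so spin gained by the S domains diffuses into the N domains and tunnels out there. Every pattern then relaxes, at the rate $(g_S-g_N)/(\tau_t\,\delta\mathcal S)$, to the same fraction

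$$
x=\frac{P\mathcal N_c-\mathcal S_c}{\mu_c-\mathcal S_c-P(v-\mathcal N_c)} . \tag{13}
$$

This fraction equals $g_S/(g_S+|g_N|)$, so it rises monotonically from 0 at $V_1$ to 1 at $V_c$. The state is selected by spin conservation, with no comparison of free energies between driven states.

It remains to show that stable patterns with $\ell_0\ll w\ll\ell$ exist. Take alternating S and N stripes of widths $2a$ and $2b$, with $g_Sa=|g_N|b\equiv J$. They solve Eqs. (11) with $c=0$ and $K_i(\mu_i-\mu_c)=Jn-g_in^2/2$, where $n$ is measured from a wall. We claim that they are linearly stable against all wall deformations if

$$
a^3\le3\beta K_S/g_S,\qquad b^3\le3\beta K_N/|g_N| . \tag{14}
$$

Displace wall $j$ along its own $n$ by $\zeta_j(t)\cos ky$, with $y$ along the stripes and the $\zeta_j$ arbitrary. The change $\phi_i$ in $\mu_i$ is harmonic, and Eq. (11b) fixes its wall values through $K_i\phi_i=(K_i\beta k^2-J)\zeta_j$.

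The derivative of $\phi_i$ into a stripe is $-\Lambda_i\phi_i$, where $\Lambda_i$ is a symmetric $2\times2$ matrix acting on the values at the two bounding walls. In an S stripe its eigenvalues are $k\tanh ka$ for equal values and $k\coth ka$ for opposite values. Linearizing Eq. (11c) gives

$$
\tau_t\,\delta\mathcal S\;\dot\zeta=-(M_S+M_N)\,\zeta,\qquad M_i=|g_i|+(K_i\beta k^2-J)\Lambda_i . \tag{15}
$$

Each $M_i$ is symmetric and block diagonal, with one block for each stripe of phase $i$. Put $z=ka$ and $\alpha_S=\beta K_S/(Ja^2)$. The eigenvalues of $M_S$ are then

$$
\begin{aligned}
m^+&=g_S\tanh z\,\big(\coth z-z+\alpha_Sz^3\big),\\
m^-&=g_S\coth z\,\big(\tanh z-z+\alpha_Sz^3\big).
\end{aligned} \tag{16}
$$

Those of $M_N$ follow by replacing $g_S,a,K_S$ with $|g_N|,b,K_N$.

Condition (14) states that $\alpha_S,\alpha_N\ge1/3$. Since $\coth z>\tanh z>z-z^3/3$ for $z>0$, both matrices are positive definite for $k>0$, and so is their sum. At $k=0$ we have $m^+=|g_i|$ and $m^-=0$. A null vector of the sum must then satisfy $\zeta_{j+1}=-\zeta_j$ for every $j$. Because $n$ alternates from wall to wall, this is a rigid translation. The claim is proved.

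Conversely, bending all walls together gives the eigenvalue $Jk^2[a(\alpha_S-\frac13)+b(\alpha_N-\frac13)]$ at small $k$. Stripes that violate both inequalities (14) are therefore unstable. The widest stable stripes have $w\sim(\xi\ell^2)^{1/3}$. For these, the expansion parameters $(w/\ell)^2$ and $\ell_0/w$ both vanish as $\tau_t^{-1/3}$, so the construction is self-consistent.

We turn to the tunneling current. In a steady state the area average of Eq. (4) gives $\langle\mathcal S\rangle=P\langle\mathcal N\rangle$, where $\langle\mathcal N\rangle=xv+(1-x)\mathcal N_c$. Equations (3) and (13) then yield

$$
I_A=\frac Ge\,(1-P^2)\,\frac{\mu_c\mathcal N_c-\mathcal S_cv}{\mu_c-\mathcal S_c-P(v-\mathcal N_c)}\qquad(V_1<V<V_c). \tag{17}
$$

The current joins its normal-state value continuously at $V_c$, but the conductance $G_A=dI_A/dV$ jumps. Writing $\langle\mathcal N\rangle=v-(1-x)(v-\mathcal N_c)$ and using $dx/dv=P/g_S$ at $V_c$, we find

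$$
\frac{G_A(V_c^-)}{G_A(V_c^+)}=\frac{\mu_c-\mathcal S_c}{P\mathcal N(\mu_c/P,\Delta_c)-\mathcal S_c}>1 . \tag{18}
$$

These results become elementary at low temperature. Up to exponentially small terms, $\Delta_c=\Delta_0$, $\mathcal S_c=0$, and $\omega_S=-\Delta_0^2/4$, while $\omega_N=-\mu^2/2-\pi^2T^2/6$. Thus

$$
eV_c=\frac{\sqrt2\,\Delta_0}{P}\Big(1-\frac{2\pi^2T^2}{3\Delta_0^2}\Big)^{1/2}. \tag{19}
$$

This critical voltage falls on warming, whereas $V_0$ initially rises [3].

For $T\to0$, $P<1/\sqrt2$, and $2\Delta_0<eV<eV_c$, we have $\mu_c=\Delta_0/\sqrt2$ and $\mathcal N_c=\sqrt{v^2-\Delta_0^2}$. The current in the F alignment is $I_F=G\mathcal N_c/e$. Differentiating Eq. (17) gives the tunnel magnetoresistance

$$
\mathrm{TMR}\equiv\frac{G_F}{G_A}-1=\frac{v\,[\mu_c-P(v-\mathcal N_c)]^2}{(1-P^2)\,\mu_c\,(\mu_cv-P\Delta_0^2)}-1 . \tag{20}
$$

It starts at the negative value $-P(\sqrt2-P)/(1-P^2)$ at the gap edge and reaches the normal-state value $P^2/(1-P^2)$ just below $V_c$. Equation (18) reduces to

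$$
G_A(V_c^+)/G_A(V_c^-)=\sqrt{1-2P^2}. \tag{21}
$$

For $P=0.4$, the example used by TIM, the critical voltage moves from $2.5\Delta_0/e$ to $3.54\Delta_0/e$. At the voltage where the uniform gap would vanish, Eq. (13) leaves 41% of the film superconducting with the full gap. The TMR runs from $-48\%$ to $+19\%$ and jumps to $+44\%$ at $V_c$. Reading this threshold with the uniform formula would give $P=0.28$.

Hysteresis is possible at both ends of the intermediate state, because a new phase must nucleate. On a downward sweep the normal state can persist to $V_0$. On an upward sweep the uniform BCS state can persist beyond $V_1$ until $\mu=\mu_+$, which occurs at $eV=2\Delta_0$ as $T\to0$. For $P<1/\sqrt2$ this is below $eV_c$, so neither a uniform nor a two-phase superconducting state exists above $V_c$. For larger $P$ the superheated state can outlast $V_c$.

Spin relaxation and unequal barriers both leave the ratio $V_c/V_0=\mu_c/\mu_-$ unchanged. Spin-orbit scattering with normal-state relaxation time $\tau_s$ adds $-\gamma R$ to $g$, where $\gamma=\tau_t/\tau_s$ and $R=\int_\Delta^\infty[f(E-\mu)-f(E+\mu)]\,dE$ [17]. Since $R\le\mathcal S$, with equality in the normal state,

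$$
g_N=(1+\gamma)(P_{\rm eff}\,v-\mu_c),\qquad g_S\ge(1+\gamma)(P_{\rm eff}\,\mathcal N_c-\mathcal S_c), \tag{22}
$$

where $P_{\rm eff}=P/(1+\gamma)$ as in Ref. [3]. By Eq. (8), $g_S$ is again positive where $g_N$ vanishes, so Eqs. (12) and (14)–(16) carry over. Equations (1), (19), and (21) hold with $P_{\rm eff}$ in place of $P$, the last because $R$ vanishes in the S domains as $T\to0$.

For unequal conductances $G_j$ and polarizations $P_j$, we take $\gamma=0$ and an equipotential film without charge imbalance. The voltage drops satisfy $v_1+v_2=eV$. With $\mathcal N_j=\mathcal N(v_j,\Delta)$, charge and spin balance in the A alignment read

$$
eI_A=G_j\langle\mathcal N_j-P_j\mathcal S\rangle,\qquad \sum_jG_j\langle P_j\mathcal N_j-\mathcal S\rangle=0 . \tag{23}
$$

They give $(P_1+P_2)eI_A=\tilde G\langle\mathcal S\rangle$ with $\tilde G=\sum_jG_j(1-P_j^2)$, as in the uniform case [4]. Hence

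$$
\langle\mathcal S\rangle=p_j\langle\mathcal N_j\rangle,\qquad \frac1{p_j}=P_j+\frac{\tilde G}{G_j(P_1+P_2)}>P_j+\frac{1-P_j^2}{1+P_j}=1 . \tag{24}
$$

In a two-phase steady state each barrier thus obeys Eq. (13) with $(P,v)$ replaced by $(p_j,v_j)$. This state ends at $eV_c=\mu_c(1/p_1+1/p_2)$. We have analyzed its stability only for identical barriers.

Two further measurements would distinguish the intermediate state from a uniformly weakened SC. A tunnel probe covering many domains should see a gap edge that does not move with bias, above a normal background of weight $x$. A spin-sensitive probe on a normal domain should see $\mu$ fixed at $\mu_c$.

Our analysis is at the mean-field level and, like Ref. [3], omits Andreev reflection and electron heating. It does not cover clean films [6] or the elastic regime [5]. The stripe calculation requires $\xi\ell^2\gg\ell_0^3$, which can be much stronger than $\tau_t\gg\tau_E$, and it fails close to $V_1$ and $V_c$, where the minority domains shrink to $\ell_0$. We have not followed the nonlinear growth of the instability or determined whether stripes or droplets are selected. Equations (12), (13), and (17)–(21) do not depend on that choice.

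In summary, the uniform closing of the gap in a wide, diffusive FM/SC/FM junction is unstable below $0.56\,T_c$. A stable intermediate state carries superconductivity to the higher voltage $2\mu_c/eP$, which exceeds the uniform result by a factor $\sqrt2$ at low temperature. Spin conservation fixes its normal fraction, current, and magnetoresistance, and the conductance step at its end measures the spin polarization of the electrodes.
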